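\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{\bf Exact doubling of the quantum supersymmetric $SU_q(n|m)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every level of the quantum group invariant open Perk--Schultz chain on $N$ sites, multiplied by two and shifted by a constant, is a level of an untwisted periodic Perk--Schultz chain on $2N$ sites, and also of one on $2N+1$ sites. The statement holds for the whole transfer matrix, with multiplicities, for every Young diagram and every $q$, including roots of unity. No defect or source term is needed. At $q=1$ we also determine which periodic levels arise in this way: every trace in the open chain equals a periodic trace with the reflection of the ring inserted.
\end{abstract}

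\noindent PACS: 75.10.Pq, 02.30.Ik, 05.50.+q

\section{Introduction}

A solution of the Yang--Baxter equation [1],
\[
\check R_1(u-v)\check R_2(u)\check R_1(v)=\check R_2(v)\check R_1(u)\check R_2(u-v), \tag{1}
\]
gives two families of commuting transfer matrices. One describes a periodic chain. The other, obtained from the reflection equation by the double-row construction [2], describes a chain with two ends. We compare their spectra for the graded solution of Perk and Schultz [3].

The periodic model was solved by the nested Bethe ansatz in [3,4]. With quantum group invariant ends, the t-J case was treated by Foerster and Karowski [5], the ungraded case by de Vega and Gonz\'alez-Ruiz [6], and the general $SU_q(n|m)$ case by Yue, Fan and Hou [7]. Belliard and Ragoucy extended the method to arbitrary representations [8]. Ragoucy and Satta gave the rational Bethe equations for any Dynkin diagram [9]. Isaev and Kirillov studied the open transfer matrix as an element of the Hecke algebra [10].

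In these solutions the open Bethe equations resemble the periodic ones for $2N$ sites with roots in pairs $\pm v$. Mezincescu and Nepomechie used this doubling as a postulate [11]. As noted in [7], the two systems differ by a source factor. Caetano and Komatsu met the same resemblance from the other side, for the parity invariant states selected by a crosscap [12]. These are comparisons of equations. They do not show that a level of one Hamiltonian is a level of the other, and to our knowledge no such theorem is available for the $SU_q(n|m)$ chain.

In this paper the doubling is made exact. To a Young diagram $\lambda$ with $N$ boxes and a number $\nu\in\{0,1\}$ we attach a weight sector $W_\lambda$ of a periodic chain of length $L=2N+\nu$. We prove that, for every $q\neq0$,
\[
\det\nolimits_{S^\lambda}\bigl(x-2H_{\rm open}-(2+\nu)q\bigr)\quad\text{divides}\quad
\det\nolimits_{W_\lambda}\bigl(x-H_{\rm per}\bigr), \tag{2}
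\]
where $S^\lambda$ is the multiplicity space of the quantum group representation $\lambda$. The same holds for the inhomogeneous transfer matrices. At $q=1$ the inclusion is refined to an identity of traces.

The source factor comes from the scattering of a root with its own mirror image. It is absent when bosonic and fermionic states alternate, because roots of the same level then do not scatter. Any sector of any $SU_q(n|m)$ chain can be brought to this grading through the Hecke algebra, at the price of changing the rank. It remains to show that all levels are reached and that the periodic Bethe vectors do not vanish. For this we use widely separated inhomogeneities, a device familiar from the periodic models [13,14]. The link between reflection and domino tableaux used at $q=1$ has a known combinatorial counterpart [15].

The paper is arranged as follows. Sect.~2 defines the two transfer matrices. In sect.~3 both nested Bethe ans\"atze are reduced to one recursion. Sect.~4 proves the inclusion of spectra, and sect.~5 proves the trace identity. Sect.~6 is a summary. Two calculations are placed in the appendices.

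\section{The vertex model with open and periodic boundary conditions}

Put
\[
f(u)=\frac{\sinh\varepsilon u}{\varepsilon},\qquad q=e^{\varepsilon\eta},\qquad [d]=\frac{q^d-q^{-d}}{q-q^{-1}} .
\]
The choice $\varepsilon=i$ gives the weights of [7], and $\varepsilon=0$ gives the isotropic model. Let $V$ be a graded space with basis $e_1,e_2,\dots$, where $s_a=1$ for a boson and $s_a=-1$ for a fermion. Let $P$ be the graded permutation, and let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. Define
\[
g(e_a\otimes e_a)=s_aq^{s_a}e_a\otimes e_a,\qquad
g(e_a\otimes e_b)=\bigl(P+(q-q^{-1})\chi(a<b)\bigr)e_a\otimes e_b\quad(a\ne b),
\]
\[
\check R(u)=f(u)\,g+f(\eta)e^{-\varepsilon u},\qquad R(u)=P\check R(u). \tag{3}
\]
The operators $g_j=g_{j,j+1}$ represent the Hecke algebra $\mathcal H_N(q)$, with $(g_j-q)(g_j+q^{-1})=0$, and $\check R$ satisfies (1).

We begin with the open chain. Write $d_a=s_1+\dots+s_a$, let $d=m-n$ be the superdimension of $V$, and put $K^+={\rm diag}(q^{d_a+d_{a-1}-d})$. The transfer matrix of [7], with inhomogeneities $\theta_j$ and in polynomial normalization, is
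\[
\begin{aligned}
t(u)&=\str_0K_0^+U(u),\\
U(u)&=R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1)R_{10}(u+\theta_1)\cdots R_{N0}(u+\theta_N).
\end{aligned}\tag{4}
\]
Set $Q_0(u)=\prod_jf(u-\theta_j)f(u+\theta_j)$. Define elements of the Hecke algebra by $y_1=1$ and $y_{j+1}=\check R_j(u-\theta_j)\,y_j\,\check R_j(u+\theta_j)$. Taking the trace one site at a time, as in [10, sect.~3], gives
\[
\begin{aligned}
t(u)&=[d]\,Q_0(u)+f(\eta)f(2u+d\eta)J(u),\\
J(u)&=\sum_{j=1}^Ny_j\prod_{l>j}f(u-\theta_l)f(u+\theta_l).
\end{aligned}\tag{5}
\]
The element $J(u)\in\mathcal H_N(q)$ does not depend on $V$. It is therefore enough to study the case $d=1$,
\[
\tau(u)=Q_0(u)+f(\eta)f(2u+\eta)J(u), \tag{6}
\]
from which the general case follows by
\[
f(2u+\eta)\,t(u)=f(2u+d\eta)\,\tau(u)+[d-1]f(2u)Q_0(u). \tag{7}
\]
The isomorphism $\mathcal H_N(q)\to\mathcal H_N(q^{-1})$, $g_j\mapsto-g_j$, sends $\check R(u;\eta)$ to $-\check R(u;-\eta)$. Hence $J$ has the same eigenvalues for $\eta$ and for $-\eta$.

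For generic $q$, the space $({\mathbb C}^{m|n})^{\otimes N}$ is a direct sum of the Specht modules $S^\lambda$ with $\lambda_{m+1}\le n$ [16]. We use the convention that $g_j=q$ on $S^{(N)}$. The matrices of $S^\lambda$ can be taken as Laurent polynomials in $q$. By continuity, the characteristic polynomial of $t(u)$ is a product of its characteristic polynomials on these modules for every $q$. So we fix $\lambda$ and study $\tau(u)$ on $S^\lambda$.

For the periodic chain let $V_r$ be the $r$-dimensional space with the alternating grading $s_a=(-1)^{a-1}$. On $V_r^{\otimes L}$ put
\[
T(u)=\str_0R_{0L}(u-z_L)\cdots R_{01}(u-z_1)+\chi(r\text{ even})\prod_{p=1}^Lf(u-z_p). \tag{8}
\]
The scalar term is included only to simplify the nesting. Each of the families $\tau(u)$ and $T(u)$ commutes, so it can be brought to triangular form. By its eigenvalues we mean the diagonal entries, regarded as functions of $u$ and counted with multiplicity.

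The Hamiltonians are
\[
H_{\rm open}=\sum_{j=1}^{N-1}g_{j,j+1},\qquad H_{\rm per}=\sum_{p=1}^{L-1}g_{p,p+1}+g_{L,1}.
\]
Let all inhomogeneities vanish, with $r$ odd and $f(\eta)\neq0$. Then $\tau(0)=f(\eta)^{2N}$, and $T(0)$ is $f(\eta)^L$ times the translation. From (5) and (8),
\[
\begin{aligned}
f(\eta)\,\tau(0)^{-1}\tau'(0)&=2H_{\rm open}+2q-2N\varepsilon f(\eta),\\
f(\eta)\,T(0)^{-1}T'(0)&=H_{\rm per}-L\varepsilon f(\eta).
\end{aligned}\tag{9}
\]

Finally we specify the periodic sector. The box in row $i$ and column $l$ of $\lambda$ has content $l-i$. We give it the colour $2i-1$ if $l\ge i$, and the colour $2l$ if $l<i$. Let $n_a$ be the number of boxes of colour $a$. If $\lambda$ has $k$ boxes of content $-1$, we put $r=2k+1$. All colours are then at most $r$, and $n_a\ge1$ for $a<r$. For $\nu\in\{0,1\}$ take $L=2N+\nu$ and
\[
(z_1,\dots,z_L)=(-\theta_N,\dots,-\theta_1,\ 0,\ \theta_1,\dots,\theta_N), \tag{10}
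\]
where the middle entry is present only if $\nu=1$. The sector $W_\lambda\subset V_r^{\otimes L}$ consists of the states in which $e_a$ occurs
\[
\hat n_a=2n_a+(-1)^{a-1}\nu \tag{11}
\]
times.

\section{Nested Bethe ansatz in the alternating grading}

We use one step of the nested Bethe ansatz for each boundary condition. In both, $e_1$ is a boson, $V'$ is spanned by the remaining states, and $|vac\rangle$ has $e_1$ on every site. Let $B(u)$ be the row formed by the entries $(1,b)$, $b\ge2$, of the monodromy matrix. For $F\in V'^{\otimes M}$ put
\[
\Psi=B_1(v_1-\eta/2)\cdots B_M(v_M-\eta/2)\,F\otimes|vac\rangle , \tag{12}
\]
where $B_i$ is contracted with the $i$-th factor of $F$.

We assume that $f(v_i-v_l+p\eta)\neq0$ for $i\ne l$ and $p=0,\pm1$. In the open case we also assume $f(v_i+v_l+p\eta)\neq0$ for all $i,l$ and all integers $|p|\le d$. Exchanging neighbouring inhomogeneities conjugates a transfer matrix by an $\check R$-matrix, and $t(u)$ is even in $\theta_1$. Under our assumptions the order of the $v_i$, and in the open case their signs, therefore do not affect the reduced spectrum.

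{\it Open step} ([6]; [7, sect.~3] with $n=0$). Let $V={\mathbb C}^{d|0}$ and $Q_1(u)=\prod_if(u-v_i)f(u+v_i)$. Let $F$ be an eigenvector, with eigenvalue $t_1(u)$, of the matrix (4) for $V'$ with inhomogeneities $v_i$. Suppose that
\[
\frac{f(2u+d\eta)Q_0(u+\eta)Q_1(u-\frac\eta2)+f(2u)Q_0(u)\,t_1(u+\frac\eta2)}{f(2u+\eta)\,Q_1(u+\frac\eta2)} \tag{13}
\]
has no pole at the points $u=v_i-\eta/2$. Then $\Psi$ is zero or is an eigenvector of $t(u)$ with eigenvalue (13).

{\it Periodic step} [3,4,8]. Let $V'$ have any grading. Here $Q_0(u)=\prod_pf(u-z_p)$ and $Q_1(u)=\prod_if(u-v_i)$. Let $F$ be an eigenvector, with eigenvalue $t_1(u)$, of the supertrace in (8) for $V'$ with inhomogeneities $v_i$. Suppose that
\[
\frac{Q_0(u+\eta)Q_1(u-\frac\eta2)+Q_0(u)\,t_1(u+\frac\eta2)}{Q_1(u+\frac\eta2)} \tag{14}
\]
has no pole at the points $u=v_i-\eta/2$. Then $\Psi$ is zero or is an eigenvector of the supertrace for $V$ with eigenvalue (14). Appendix A shows that the order of the parities plays no role in this step.

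We now bring the two steps to one form. In the open case take $d>N$, and take $q$ near $1$, so that every Specht module of $\mathcal H_M(q)$ occurs in $V'^{\otimes M}$. Insert (5) for $t_1$ into (13) and compare with (7). The corresponding eigenvalue of $\tau(u)$ is
\[
\frac{Q_0(u+\eta)Q_1(u-\frac\eta2)+f(\eta)f(2u)Q_0(u)J_1(u+\frac\eta2)}{Q_1(u+\frac\eta2)},
\]
where $J_1$ is an eigenvalue of $J$ on $M$ sites. Equation (6) with $\eta$ replaced by $-\eta$ gives
\[
f(\eta)f(2u)J_1(u+\tfrac\eta2)=Q_1(u+\tfrac\eta2)-\Lambda_1(u+\tfrac\eta2).
\]
Here $\Lambda_1$ is the corresponding eigenvalue of $\tau$ on $M$ sites with parameter $-\eta$.

In the periodic case take $V=V_r$. Then $V'$ is $V_{r-1}$ with all parities reversed. This reversal sends $P$ to $-P$ and $g(q)$ to $-g(q^{-1})$. It therefore sends $R(u;\eta)$ to $R(u;-\eta)$, and it changes the sign of the supertrace. So $t_1=\chi(r\text{ odd})Q_1-\Lambda_1$, where $\Lambda_1$ is an eigenvalue of $T$ for $V_{r-1}$ with parameter $-\eta$.

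In both cases, then, the sign of $\eta$ alternates from level to level. With $\eta_a=(-1)^a\eta$ and $Q_r=\Lambda_r=1$, the eigenvalues obey the same recursion:
\[
\Lambda_a(u)=Q_a(u)+\frac{Q_a(u+\eta_a)Q_{a+1}(u-\frac{\eta_a}2)-Q_a(u)\Lambda_{a+1}(u+\frac{\eta_a}2)}{Q_{a+1}(u+\frac{\eta_a}2)} . \tag{15}
\]
Applying it two levels at a time, we find for odd $r$
\[
\Lambda_0(u)=Q_0(u)\sum_{a=1}^r(-1)^{a-1}\frac{E_a(u+\eta)\,O_a(u-\frac\eta2)}{E_a(u)\,O_a(u+\frac\eta2)} . \tag{16}
\]
Here $E_a$ is the one of $Q_{a-1},Q_a$ with even index, and $O_a$ is the one with odd index.

At a zero $v$ of $Q_a$, equation (15) gives
\[
\Lambda_a(v)=Q_a(v+\eta_a)\,\frac{Q_{a+1}(v-\eta_a/2)}{Q_{a+1}(v+\eta_a/2)}, \tag{17}
\]
provided that the denominator is nonzero. The poles of $\Lambda_{a-1}$ therefore cancel if
\[
Q_{a-1}(v+\tfrac\eta2)\,Q_{a+1}(v-\tfrac\eta2)=Q_{a-1}(v-\tfrac\eta2)\,Q_{a+1}(v+\tfrac\eta2) \tag{18}
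\]
at every root $v$ of level $a$, for $1\le a<r$. These are the Bethe equations of both models. They contain no boundary term.

Take a solution for the open chain, with $M_a=n_{a+1}+\dots+n_r$ roots at level $a$. All its functions $Q_a$ are even. Put
\[
\hat Q_a(u)=f(u)^\nu Q_a(u)\quad(a\text{ even}),\qquad \hat Q_a(u)=Q_a(u)\quad(a\text{ odd}). \tag{19}
\]
These functions solve the periodic equations, for three reasons. Equation (18) at $-v$ is the same as at $v$. At an odd level, the factors $f^\nu$ of the two neighbouring levels cancel. At the extra root $v=0$ of an even level, (18) holds because the neighbouring functions are even.

The zeros of $\hat Q_0$ are the inhomogeneities (10), and the numbers of roots give the weight (11). By (16),
\[
\hat\Lambda_0(u)=f(u+\eta)^\nu\Lambda_0(u). \tag{20}
\]

\section{The open spectrum inside the periodic model}

We first construct enough solutions in one region of parameters. Let $\sigma$ be a standard tableau of shape $\lambda$. Write $\gamma_j$ and $c_j$ for the colour and the content of the box containing $j$. Attach to this box one root $v_{j,a}$ at each level $1\le a<\gamma_j$, and put $v_{j,0}=\theta_j$.

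After division by $\eta$, the equations (18) are analytic at $\varepsilon=\eta=0$. Consider them at this point, with $\theta_j=\delta^{-j}$ and $\delta>0$ small. Appendix B proves three facts.
\begin{itemize}
\item[(i)] There is a solution with invertible Jacobian such that
\[
v_{j,a}=\delta^{-j}\bigl(\sqrt{x_{j,a}}+O(\delta)\bigr),\qquad 1=x_{j,0}>x_{j,1}>\dots>0 .
\]
\item[(ii)] For this solution, $\theta_jQ_1'(\theta_j)/Q_1(\theta_j)=2(j-1-c_j)+O(\delta)$.
\item[(iii)] At every step of the nesting, the leading term in $\eta$ of the linear map $F\mapsto\Psi$ in (12) is injective. This holds for the open chain and for the periodic chain with the roots (19).
\end{itemize}

Fix $\delta$ small enough for all tableaux. By the implicit function theorem, each solution continues analytically to a neighbourhood $\mathcal U$ of the point $(\varepsilon,\eta,\theta_j)=(0,0,\delta^{-j})$ in ${\mathbb C}^{N+2}$. If $\mathcal U$ is small, the assumptions of sect.~3 hold on it for $\eta\ne0$. The maps $F\mapsto\eta^{-M}\Psi$ are analytic, so by (iii) they are injective on $\mathcal U$.

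We can now apply the two steps repeatedly, starting from the last level, and no vector vanishes. For each $\sigma$ we obtain an eigenvalue $\Lambda_\sigma(u)$ of $\tau(u)$ on some Specht module. By (20), the function $f(u+\eta)^\nu\Lambda_\sigma(u)$ is an eigenvalue of $T(u)$ on $W_\lambda$.

Next we identify the Specht module. Represent $\tau$ by (4), using a space $V$ with $d=1$ that is large enough for the Hecke algebra to act faithfully. At $u=\theta_j$ the factor $R_{0j}(u-\theta_j)$ equals $f(\eta)P_{0j}$, and at $\eta=0$ every other factor is a scalar. Expanding in $\eta$ gives
\[
\frac{\tau(\theta_j)}{Q_0(\theta_j+\eta)}=1-\eta G_j,\qquad
G_j\big|_{\varepsilon=\eta=0}=\sum_{i\ne j}\frac{2\theta_j(1-P_{ij})}{\theta_j^2-\theta_i^2}, \tag{21}
\]
with $G_j$ analytic on $\mathcal U$. As $\delta\to0$, the operator $\theta_jG_j$ at $\varepsilon=\eta=0$ tends to $2\bigl(j-1-\sum_{i<j}P_{ij}\bigr)$.

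The sums $\sum_{i<j}P_{ij}$ are the Jucys--Murphy elements. Their joint eigenvalues on $S^\mu$ are the content sequences of the standard tableaux of shape $\mu$, and a content sequence determines its tableau [17]. On the other hand, (17) and (ii) show that the eigenvalue of $\theta_jG_j$ belonging to $\Lambda_\sigma$ is close to $2(j-1-c_j)$.

Hence, for small $\delta$ and $\mathcal U$, the eigenvalue $\Lambda_\sigma$ belongs to $S^\lambda$, and different tableaux give different eigenvalues. There are $\dim S^\lambda$ tableaux. So on $\mathcal U$, for $\eta\ne0$, the $\Lambda_\sigma$ form the whole spectrum of $\tau(u)$ on $S^\lambda$.

The restriction on the parameters can now be removed. Let $\mathcal L$ be any finite linear combination of Taylor coefficients at $u=0$. The polynomials
\[
\det\nolimits_{S^\lambda}\bigl(x-\mathcal L[f(u+\eta)^\nu\tau(u)]\bigr),\qquad
\det\nolimits_{W_\lambda}\bigl(x-\mathcal L[T(u)]\bigr) \tag{22}
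\]
are monic in $x$, and their coefficients are entire functions of $(\varepsilon,\eta,\theta)$. On $\mathcal U$, for $\eta\neq0$, the first divides the second, because the periodic eigenvectors just constructed have distinct eigenvalues and are linearly independent. The remainder of the division is entire in the parameters, so it vanishes identically.

For any given parameters we may choose $\mathcal L$ to separate the finitely many functions that occur as eigenvalues. Divisibility then compares their multiplicities one by one. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it Let $\lambda$ be any Young diagram with $N$ boxes, let $\nu\in\{0,1\}$, and let $\varepsilon,\eta,\theta_1,\dots,\theta_N$ be any complex numbers. If $\Lambda(u)$ is an eigenvalue of $\tau(u)$ on $S^\lambda$, then $f(u+\eta)^\nu\Lambda(u)$ is an eigenvalue of the periodic transfer matrix $T(u)$ on $W_\lambda$, with inhomogeneities (10) and with at least the same algebraic multiplicity.}

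\medskip
Put $\theta_j=0$ and use (9). The factor $f(u+\eta)^\nu$ contributes $\nu(q-\varepsilon f(\eta))$ to the right-hand side of the first line. A level $E$ of $H_{\rm open}$ therefore gives the level
\[
E_{\rm per}=2E+(2+\nu)q \tag{23}
\]
of $H_{\rm per}$, with translation eigenvalue $1$. This proves (2) for $q^2\ne1$, and the values $q=\pm1$ follow by continuity. Nothing has been assumed about the Bethe roots of the homogeneous chain, which may collide or become singular.

For the chain on ${\mathbb C}^{m|n}$ one has $k\le\max(m-1,n)$. The open q-deformed t-J model, $(m,n)=(2,1)$, is thus contained in the periodic t-J model with the states ordered as boson, fermion, boson. So is the open XXZ chain. For $(m,n)=(2,2)$ and $\nu=0$ the fifth state is never occupied, so this model too is contained in a periodic model with the same numbers of bosons and fermions.

\section{Reflection structure of the isotropic model}

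In this section $\varepsilon=0$. Then $g=P$, and for odd $r$ the matrix $T(u)$ is an element of the group algebra of the symmetric group $S_L$, independent of $r$. We may let it act on any Specht module of $S_L$. Let $w_0$ be the reflection $p\mapsto\bar p=L+1-p$ of the ring.

At an inhomogeneity the transfer matrix becomes
\[
K_p=\frac{T(z_p)}{\hat Q_0(z_p+\eta)}=\mathsf R_{p,p-1}\cdots\mathsf R_{p1}\,\mathsf R_{pL}\cdots\mathsf R_{p,p+1},\qquad
\mathsf R_{pl}=\frac{z_p-z_l+\eta P_{pl}}{z_p-z_l+\eta}.
\]
Since $z_{\bar p}=-z_p$, we have $w_0\mathsf R_{pl}w_0=\mathsf R_{\bar p\bar l}^{-1}$, and hence
\[
w_0K_pw_0=K_{\bar p}^{-1}. \tag{24}
\]

We again work in $\mathcal U$, and label by $\pm j$ the sites with inhomogeneities $\pm\theta_j$. The middle site, if present, has label $0$. Write $K_{\pm j}=1-\eta G_{\pm j}$. Letting first $\eta\to0$ and then $\delta\to0$, we find
\[
\pm\theta_jG_{\pm j}\to2j-\tfrac32+\nu-X_j^\pm,\qquad
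X_j^\pm=\sum_{|i|<j}P_{\pm j,i}+\tfrac12P_{j,-j}. \tag{25}
\]

Restrict a Specht module successively to the permutations of the sites $|i|\le j$. It splits into a sum over chains of diagrams, which start from the diagram with $\nu$ boxes and add two boxes at each step. Each summand is a tensor product with one factor for each step. The operators $X_j^\pm$ and $p_j=P_{j,-j}$ act on the $j$-th factor.

This factor is described by Young's rule [17]. It has dimension one if the two boxes form a domino, and then $p_j=1$ for a horizontal domino and $p_j=-1$ for a vertical one. Otherwise it has dimension two, and the contents $c,c'$ of the boxes satisfy $|c-c'|\ge2$.

Let $Y=\sum_{|i|<j}P_{j,i}$ and $Y'=p_jYp_j+p_j$ be the two Jucys--Murphy elements of this step, and put $D=Y'-Y$. Then $X_j^+=Y+p_j/2$ and $X_j^-=Y'-p_j/2$. We also have $p_jD+Dp_j=2$ and $D^2=(c-c')^2$. It follows that
\[
X_j^++X_j^-=c+c',\qquad (X_j^+-X_j^-)^2=(c-c')^2-1, \tag{26}
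\]
and that $p_j$ anticommutes with $X_j^+-X_j^-$.

By (26), the eigenvalues of $X_j^\pm$ determine the two boxes. On a factor of dimension two, $X_j^+-X_j^-$ has two opposite nonzero eigenvalues, and $p_j$ exchanges their eigenlines. The $X_j^\pm$ thus have simple joint spectrum on the direct sum of all Specht modules of $S_L$. Moreover $w_0=\prod_jp_j$ fixes exactly the eigenlines whose chain consists of dominoes. It acts on such a line by $-1$ to the number of vertical dominoes.

For small $\delta$ and $\mathcal U$, with $\eta\ne0$, the $K_{\pm j}$ also have simple joint spectrum, and their eigenlines are close to those just described. These are eigenlines of $T(u)$, and by (24) they are permuted by $w_0$. The fixed lines and their signs are therefore the same as in the limit. Only the fixed lines contribute to the trace of $w_0$ times a function of $T$.

It remains to match the domino chains with the states of sect.~4. Represent a diagram $\mu$ by beads at the positions $\mu_i-i$, $i\ge1$ [18]. Adding a domino with contents $s$ and $s+1$ moves a bead from $s-1$ to $s+1$. The domino is vertical exactly when the position $s$ is occupied. Define the doubled diagram $\hat\lambda$ by the beads
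\[
\{\,2(\lambda_i-i)+1+\nu:\ i\ge1\,\}\ \cup\ \{\,-2i-\nu:\ i\ge1\,\}. \tag{27}
\]
For $\lambda=\emptyset$ this is the initial diagram with $\nu$ boxes.

Beads move upwards and keep their parity. In a domino chain ending at $\hat\lambda$, the second set in (27) therefore never moves, while the first set builds $\lambda$ one box at a time. So these chains correspond bijectively to the standard tableaux of shape $\lambda$. A box of content $c$ corresponds to a domino with contents $2c+\nu$ and $2c+\nu+1$, which is vertical exactly when $c<-\nu$.

Now take the periodic eigenvalue attached to a tableau $\sigma$ in sect.~4. By (17), (ii) and (25), it has $X_j^+=X_j^-=2c_j+\nu+\frac12$ in the limit. By (26), it is the eigenvalue on the line whose domino chain corresponds to $\sigma$.

The doubled states are thus precisely the fixed lines in $S^{\hat\lambda}$, and $w_0$ has the same sign on all of them. This gives the identity below on an open set of $(\eta,\theta)$. Both sides are polynomials in these parameters, so it holds everywhere.

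\medskip\noindent{\bf Result 2.} {\it Let $\varepsilon=0$, and let $b$ be the number of boxes of $\lambda$ with content less than $-\nu$. For all $\eta$ and $\theta$, and for every polynomial $\Phi$ in the Taylor coefficients of a function of $u$,
\[
\tr_{S^{\hat\lambda}}\bigl(w_0\,\Phi[T(u)]\bigr)=(-1)^b\,\tr_{S^\lambda}\Phi[(u+\eta)^\nu\tau(u)]. \tag{28}
\]
On a Specht module whose diagram is not reached by any domino chain, the left-hand side vanishes.}

\medskip
In the homogeneous case $T(0)^{-1}$ is proportional to $T(0)^{L-1}$, so (9) expresses $H_{\rm per}$ as such a polynomial. For every function $\phi$ we obtain
\[
\tr_{S^{\hat\lambda}}\bigl(w_0\,\phi(H_{\rm per})\bigr)=(-1)^b\,\tr_{S^\lambda}\phi(2H_{\rm open}+2+\nu). \tag{29}
\]
The reflection commutes with $H_{\rm per}$. Equation (29) says that the spectrum on the subspace $w_0=(-1)^b$ consists of the spectrum on the opposite subspace together with the doubled open spectrum. In particular, the characteristic polynomial of $H_{\rm per}$ on $S^{\hat\lambda}$ equals that of $2H_{\rm open}+2+\nu$ on $S^\lambda$ times a perfect square.

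As an example take $\nu=1$ and $\lambda=(N-M,M)$. Then $\hat\lambda=(2N-2M+1,\,2M)$ and $b=0$, so spin $S$ goes to spin $2S+\frac12$. The other two-row diagrams with $2N+1$ boxes have no domino chain. Summing (29) against the $SU(2)$ characters gives, for the spin-$\frac12$ Heisenberg model,
\[
\tr_{2N+1}\bigl(w_0\,e^{\beta H_{\rm per}+hS^z}\bigr)=2\cosh\tfrac h2\;e^{3\beta}\,\tr_N\,e^{2\beta H_{\rm open}+2hS^z}. \tag{30}
\]
The left-hand side is the partition function on a Klein bottle, and the right-hand side contains the partition function of the open chain.

\section{Summary}

We have shown that the spectrum of the open $SU_q(n|m)$ transfer matrix is contained, sector by sector and with multiplicities, in that of untwisted periodic Perk--Schultz models on $2N$ and $2N+1$ sites. The resemblance between the Bethe equations noted in [7] thus becomes a relation between the operators. It covers all levels, the homogeneous chain and all values of $q$. At $q=1$ the open levels are exactly the difference between the two reflection sectors of $S^{\hat\lambda}$.

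Two questions remain. For $q\ne1$ we have proved an inclusion, but we have no analogue of the selection rule (29), since the ordinary reflection does not in general commute with $H_{\rm per}$. Also, our argument compares eigenvalues and algebraic multiplicities. It does not compare Jordan cells when the transfer matrices are not diagonalizable.

\section*{Appendix A}

We recall the periodic step in a form that allows any grading of $V'$. Let $e\in V'$, and put $c(u)=f(\eta)e^{\varepsilon u}$. From (3),
\[
R(u)\,e_1\otimes e=f(u)\,e_1\otimes e+c(u)\,e\otimes e_1,\qquad
R(u)\,e\otimes e_1=f(u)\,e\otimes e_1+c(-u)\,e_1\otimes e .
\]
On $e_1\otimes e_1$ the matrix $R(u)$ acts as $f(u+\eta)$, and on $V'\otimes V'$ it is the matrix $R'(u)$ of $V'$. The parity of $e$ does not enter.

Write the monodromy matrix in blocks $A,B,C,D$ with respect to $V={\mathbb C}e_1\oplus V'$. In graded tensor notation the Yang--Baxter algebra gives
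\[
\begin{aligned}
f(u-x+\eta)B_1(u)B_2(x)&=B_2(x)B_1(u)R'_{12}(u-x),\\
f(u-x)A(u)B_1(x)&=f(u-x-\eta)B_1(x)A(u)+c(u-x)B_1(u)A(x),\\
f(u-x)D_0(u)B_1(x)&=B_1(x)D_0(u)R'_{01}(u-x)-c(u-x)B_1(u)D_0(x)P_{01}.
\end{aligned}
\]
On the vacuum, $A(u)=Q_0(u+\eta)$ and $D(u)=Q_0(u)$.

Put $x_i=v_i-\eta/2$, and move $A(u)+\str_0D_0(u)$ through the operators in (12). The first terms of the last two relations produce (14) times $\Psi$. Since $R'_{01}(0)=f(\eta)P_{01}$, the terms in which $x_1$ is replaced by $u$ add up to
\[
-\frac{c(u-x_1)}{f(\eta)f(u-x_1)}\;
\frac{Q_0(x_1+\eta)Q_1(v_1-\eta)+Q_0(x_1)t_1(v_1)}{\prod_{l>1}f(x_1-x_l)}
\]
times $B_1(u)B_2(x_2)\cdots B_M(x_M)F\otimes|vac\rangle$. The second fraction is the residue of (14) at $u=x_1$.

For any other $x_i$, one first brings $B_i(x_i)$ to the left by the first relation. This multiplies $F$ by invertible $R'$-matrices, which permute the inhomogeneities of the reduced transfer matrix and preserve $t_1$. The same calculation then gives the residue at $u=x_i$. All unwanted terms therefore vanish under the stated condition.

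\section*{Appendix B}

{\it Proof of (i).} At $\varepsilon=\eta=0$, equation (18) divided by $\eta$ becomes
\[
\sum_{w\ \text{of level}\ a-1}\frac{v^2}{v^2-w^2}=\sum_{w\ \text{of level}\ a+1}\frac{v^2}{v^2-w^2},
\]
with one term for each pair $\pm w$. Put $v_{j,a}^2=\delta^{-2j}x_{j,a}$. The equations are analytic at $\delta=0$. In the equation for a root of box $j$, a term from an earlier box tends to $1$ and a term from a later box tends to $0$. The system therefore separates into one system for each $j$.

Fix $j$ and omit it from the notation. Let $\ell_a$ be the number of boxes of colour $a$ among the first $j-1$. Put $\rho_a=x_a/(x_a-x_{a-1})$ for $1\le a<\gamma$, and $\rho_\gamma=1$. Since $x_a/(x_a-x_{a+1})=1-\rho_{a+1}$, the limiting equations are
\[
\rho_a+\rho_{a+1}=1-\ell_a-\ell_{a+1},\qquad 1\le a<\gamma .
\]
This linear system is triangular, and its solution is
\[
\rho_a=\tfrac12-\ell_a+(-1)^{\gamma-a}\bigl(\ell_\gamma+\tfrac12\bigr). \tag{31}
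\]

We claim that $\rho_a\le-1$ for $a<\gamma$. The first box of colour $a$ lies weakly above and to the left of every box of larger colour, so $\ell_a\ge1$. If $\gamma-a$ is odd, this gives $\rho_a=-\ell_a-\ell_\gamma\le-1$.

If $\gamma-a$ is even, the colour $a$ belongs to an earlier row, or to an earlier column, of the same kind as $\gamma$. That row or column begins earlier and already reaches as far as box $j$. Hence $\ell_a\ge\ell_\gamma+2$, and $\rho_a=1-\ell_a+\ell_\gamma\le-1$.

It follows that $x_a/x_{a-1}=\rho_a/(\rho_a-1)$ lies strictly between $0$ and $1$. The change of variables from $x$ to $\rho$ is invertible there, so the Jacobian is invertible. The implicit function theorem gives (i).

{\it Proof of (ii).} Among the first $j-1$ boxes, $j-1-\ell_1$ carry a root of level one. Therefore
\[
\frac{\theta_jQ_1'(\theta_j)}{2\,Q_1(\theta_j)}\ \to\ (j-1-\ell_1)+(1-\rho_1)=j-\tfrac12+(-1)^\gamma\bigl(\ell_\gamma+\tfrac12\bigr).
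\]
For odd $\gamma$ we have $\ell_\gamma=c_j$, and for even $\gamma$ we have $\ell_\gamma=-c_j-1$. In both cases the limit is $j-1-c_j$.

{\it Proof of (iii).} Consider the step whose sites $z$ are the roots of level $a-1$ and whose roots $w$ are those of level $a$. At $\varepsilon=0$, expand each $B$ to first order in $\eta$. Up to a nonzero scalar, the leading term of $\Psi$ is
\[
\sum_\varphi\ \prod_w\kappa\bigl(w,\varphi(w)\bigr)\ \iota_\varphi F . \tag{32}
\]
Here $\varphi$ runs over the injective maps from roots to sites. The map $\iota_\varphi$ places the factors of $F$ on the chosen sites by a graded permutation and leaves $e_1$ on the other sites. The kernel is $\kappa=2w/(w^2-z^2)$ for the open chain and $\kappa=1/(w-z)$ for the periodic chain.

Keep only the component of (32) in which the occupied sites are those of the boxes with $\gamma_j>a$. It suffices to show that this component is an invertible function of $F$. Multiplying $\kappa$ by a nonzero function of $w$, or of $z$, changes this component only by a scalar.

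For the open chain, use the kernel $wz/(w^2-z^2)$. It has a finite nonzero limit as $\delta\to0$ when $w$ and $z$ belong to the same box, and it tends to zero otherwise. The component thus tends to a nonzero multiple of a permutation of $F$.

For the periodic chain, use $|wz|^{1/2}/(w-z)$. Again, only roots and sites of the same box survive. Each box has two roots $\pm w$ and two sites $\pm z$, and it contributes the factor
\[
-wz\left(\frac1{(w-z)^2}+\frac P{(w+z)^2}\right).
\]
This depends only on $w/z$, whose limit lies strictly between $0$ and $1$. The factor is invertible, since $P^2=1$ and the two coefficients have different absolute values.

For $\nu=1$ there is one more site or one more root. If $a$ is odd, the extra site $z=0$ is left empty. If $a$ is even, there is an extra root $w=0$. The smallest $j$ with $\gamma_j\ge a$ has $\gamma_j=a$, by the remark after (31). Its site $z_*=v_{j,a-1}$ is not yet used, and it has smaller scale than every site already used.

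We require $z_*$ to be occupied as well, and for the root $w=0$ we use the kernel $-|z_*z|^{1/2}/z$. This equals $-1$ at $z=z_*$ and tends to zero at the other occupied sites. The kernels from the other roots to $z_*$ also tend to zero. The limit is again invertible, which proves (iii) for small $\delta$.

\end{document}
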